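\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{The least purity of bound entangled states, and separability near the Gurvits--Barnum ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A state on $\C^m\otimes\C^n$ of purity at most $1/(mn-1)$ is separable, and states that violate the partial transpose criterion show that this bound is optimal. This paper is concerned with the corresponding threshold for entangled states with positive partial transpose, that is, with the distance from the maximally mixed state to bound entanglement. We prove that for all $m,n\geq3$ the threshold is again $1/(mn-1)$, by means of an explicit one-parameter family. We also find all points of the separable ball at which bound entangled states accumulate: they are the normalized projections onto the orthogonal complement of one product vector. Near every other point of the ball the partial transpose criterion is exact. Finally, we show that absolutely PPT states are absolutely separable in a strictly larger ball.
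\end{abstract}

\section{Introduction}

The separability problem is one of the basic problems of quantum information theory. Let $m,n\geq2$ and $D=mn$. A positive semidefinite matrix $\rho$ on $\C^m\otimes\C^n$ is \emph{separable} if it is a finite sum
\begin{equation}
\label{1.1}
\rho=\sum_\alpha z_\alpha z_\alpha^*,\qquad z_\alpha=x^\alpha\otimes y^\alpha,
\end{equation}
and \emph{entangled} otherwise \cite{Werner}. It is a \emph{state} if $\Tr\rho=1$. Separable matrices form a closed convex cone. Its dual consists of the \emph{block-positive} matrices, the Hermitian $W$ for which
\begin{equation}
\label{1.2}
W[x\otimes y]:=\langle x\otimes y,W(x\otimes y)\rangle\geq0\quad\text{for all}\quad x\in\C^m,\ y\in\C^n.
\end{equation}
The partial transpose, defined by $(\rho^\Gamma)_{ij,kl}=\rho_{il,kj}$, preserves separability. Hence every separable matrix is \emph{PPT}, meaning that $\rho\succeq0$ and $\rho^\Gamma\succeq0$ \cite{Peres}. The converse holds exactly when $mn\leq6$ \cite{Stormer,Woronowicz,HHH96,Horodecki}. Entangled PPT states cannot be distilled \cite{HHH98}, and we use the term \emph{bound entangled} for entangled PPT matrices.

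Sufficiently mixed states are separable \cite{ZHSL}. The sharp form of this fact is due to Gurvits and Barnum \cite{GB}: all Hermitian matrices in the Frobenius ball
\begin{equation}
\label{1.3}
\mathcal B=\{\rho\ :\ \|\rho-I\|_2\leq1\}
\end{equation}
are separable. For a state $\rho$ one has
\begin{equation}
\label{1.4}
\min_{t>0}\|t\rho-I\|_2^2=D-\frac1{\Tr\rho^2},
\end{equation}
so their theorem says that every entangled state has purity $\Tr\rho^2>1/(D-1)$. Any larger ball contains states that are not PPT, and even distillable ones \cite{BR}.

This leaves the question of how mixed a \emph{bound} entangled state can be. Equivalently, one asks for the largest ball about the identity in which the partial transpose decides separability. The relation between purity and entanglement, bound entanglement included, was studied numerically by \.Zyczkowski \cite{Zyczkowski}, and a geometric estimate of the distance in question was proposed by Banerjee, Patel and Panigrahi \cite{BPP}. The standard examples lie far from $\mathcal B$. For two qutrits, where $1/(D-1)=1/8$, the states coming from unextendible product bases \cite{UPB} have purity $1/4$, and the bound entangled members of the family in \cite{HHH99} have purity above $25/147>1/6$. To our knowledge, the exact value has not been established in any dimension in which bound entanglement exists.

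A related question is separability from spectrum \cite{KZ}. A matrix $\rho$ is \emph{absolutely separable} if $U\rho U^*$ is separable for every unitary $U$ on $\C^m\otimes\C^n$, and \emph{absolutely PPT} if $U\rho U^*$ is always PPT. Hildebrand \cite{Hildebrand} characterized the second property, and Johnston \cite{Johnston} proved that the two agree when $m=2$. Whether they agree for $m,n\geq3$ is open \cite{AJR}; see \cite{AKW,Tran,SN2} for recent progress. A ball larger than $\mathcal B$ and free of bound entanglement would prove their agreement within that ball.

Our main result is that no such ball exists: \emph{for all $m,n\geq3$, the infimum of the purity of bound entangled states equals $1/(mn-1)$} (Theorem~\ref{Thm:4.4} and Corollary~\ref{Cor:4.5}). We also locate the phenomenon. The ball $\mathcal B$ meets the boundary of the separable cone only at the matrices $I-\phi\phi^*$, $|\phi|=1$, and at their partial transposes. We call these the \emph{contact points}, of entangled or of product type according to the vector $\phi$. There is no bound entanglement near the contact points of entangled type (Theorem~\ref{Thm:3.1}), while for $m,n\geq3$ it accumulates at every contact point of product type. A closer study of the latter shows that the nearby bound entangled matrices are never absolutely PPT, so that the two absolute properties do agree in a larger ball (Theorem~\ref{Thm:4.3}). We do not determine the threshold for $2\times n$ systems with $n\geq4$, and our result on absolute separability is only local.

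In Section~2 we collect criteria for entanglement and separability. Section~3 treats the contact points of entangled type, and Section~4 those of product type. Each result is stated and proved in the section to which it belongs. Indices start from $0$, inner products are conjugate-linear in the first argument, and $\|\cdot\|_p$ is the Schatten norm. Matrices are not normalized unless they are called states.

\section{Criteria for entanglement and separability}
\label{Sec:2}

For a Hermitian matrix $\rho$, let $L_\rho$ be the linear functional defined on monomials by
$$
L_\rho(x_iy_j\bar x_k\bar y_l)=\rho_{ij,kl}.
$$
Then $L_\rho(W[x\otimes y])=\Tr(W\rho)$. If $\rho$ is given by (\ref{1.1}), then $L_\rho$ is the sum of the evaluations at the pairs $(x^\alpha,y^\alpha)$. Following the terminology of \cite{HA} for real biquadratic forms, we call a zero $(x,y)$ of a nonnegative form (\ref{1.2}) a \emph{soft pair}. If $L_\rho$ vanishes on such a form, then all the pairs $(x^\alpha,y^\alpha)$ are soft. This observation underlies the range criterion \cite{Horodecki}. Our first criterion extracts from it linear conditions on $\rho$ that do not follow from the PPT property.

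\begin{proposition}[Resultant criterion]
\label{Pro:2.1}
Let $a,b,a',b'$ be linear forms on $\C^n$, and set
$$
\ell=x_0a(y)+x_1b(y),\qquad \ell'=x_0a'(\bar y)+x_1b'(\bar y),\qquad R(y)=a(y)b'(\bar y)-b(y)a'(\bar y).
$$
If $\rho$ is separable and $L_\rho(|\ell|^2+|\ell'|^2)=0$, then
$$
L_\rho\big(x_i\bar x_k\overline{R(y)}\big)=0\quad\text{for } i\in\{0,1\}\text{ and all }k.
$$
\end{proposition}

\begin{proof}
Every pair $(x,y)$ in (\ref{1.1}) satisfies $\ell=\ell'=0$. This is a linear system for $(x_0,x_1)$ with determinant $R(y)$. Hence either $x_0=x_1=0$ or $R(y)=0$, and in both cases $x_i\bar x_k\overline{R(y)}=0$.
\end{proof}

The next statement is the form of duality that we need for singular matrices.

\begin{proposition}[Separation on soft pairs]
\label{Pro:2.2}
Let $\rho$ be entangled and $\rho\phi=0$. Let $H$ be a hyperplane of $\C^m\otimes\C^n$ that does not contain $\phi$, and let $P$ be the orthogonal projection onto $H$. Then there is a Hermitian matrix $N=PNP$ such that $\Tr(N\rho)<0$ and $N[z]\geq0$ for all product vectors $z\perp\phi$.
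\end{proposition}

\begin{proof}
The Hermitian matrices with range in $\phi^\perp$ form a linear space that contains $\rho$. In this space the matrices $zz^*$, with $z\perp\phi$ a product vector, generate a closed convex cone $\mathcal K$, and $\rho\notin\mathcal K$. Since $\phi\notin H$, the projection $P$ is injective on $\phi^\perp$, so $X\mapsto PXP$ is injective on the space. Thus $P\rho P$ lies outside the closed cone $P\mathcal KP$, and can be separated from it by a linear functional.
\end{proof}

\begin{proposition}[A trace inequality]
\label{Pro:2.3}
Let $c\in\C^p\otimes\C^q$ be a unit vector, let $K$ be a $p\times q$ matrix, and let $M$ be a Hermitian matrix such that
$$
M[x\otimes y]\geq2\,|\langle c,x\otimes y\rangle|\,|x^*Ky|\quad\text{for all}\quad x\in\C^p,\ y\in\C^q.
$$
Then $\Tr M\geq2\|K\|_2$.
\end{proposition}

\begin{proof}
Recall that a Hermitian form of trace zero vanishes on all vectors of some orthonormal basis. Put $F(x,y)=|x^*Ky|^2-\|K\|_2^2|\langle c,x\otimes y\rangle|^2$. The trace of $F(x,\cdot)$ is a Hermitian form in $x$ of trace zero, so it vanishes on an orthonormal basis $(x^i)$. For each $i$, the form $F(x^i,\cdot)$ then vanishes on an orthonormal basis $(y^{ij})_j$. The vectors $x^i\otimes y^{ij}$ form an orthonormal basis of $\C^p\otimes\C^q$, hence
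$$
\Tr M\geq2\|K\|_2\sum_{i,j}|\langle c,x^i\otimes y^{ij}\rangle|^2=2\|K\|_2.\qedhere
$$
\end{proof}

The inequality below is the dual form of the Gurvits--Barnum theorem. We include a proof because we need the case of equality. Its last step is the classification of pure positive maps, due to Davies \cite{Davies}.

\begin{theorem}[Contact points]
\label{Thm:2.4}
Every block-positive $W$ satisfies $\|W\|_2\leq\Tr W$. If equality holds, then $W$ or $W^\Gamma$ is of the form $\phi\phi^*$. Consequently, every matrix in $\mathcal B$ is separable, and if $\rho\in\mathcal B$ lies on the boundary of the separable cone, then $\rho$ or $\rho^\Gamma$ equals $I-\phi\phi^*$ with $|\phi|=1$.
\end{theorem}

\begin{proof}
Let $A(x)\succeq0$ be the $n\times n$ matrix with $W[x\otimes y]=y^*A(x)y$. Let $W_1$ and $W_2$ be the partial traces of $W$ that act on $\C^m$ and on $\C^n$. For a standard complex Gaussian vector $x$, Wick's formula gives
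$$
0\leq\E\big[(\Tr A(x))^2-\Tr (A(x)^2)\big]=(\Tr W)^2+\|W_1\|_2^2-\|W_2\|_2^2-\|W\|_2^2.
$$
Adding the same inequality with the two factors exchanged, and noting that $\Tr W\geq0$, we get $\|W\|_2\leq\Tr W$.

Assume that equality holds and $W\neq0$. Then $A(x)$ has rank at most one for all $x$. Regard $A$ as a matrix over the unique factorization domain $\C[x,\bar x]$, and let $u$ be a nonzero column divided by the greatest common divisor of its entries. Every column of $A$ is a polynomial multiple of $u$, and since $A$ is Hermitian, $A=g\,uu^*$ for a polynomial $g$. Both $g$ and $u$ are bihomogeneous, and $A$ has bidegree $(1,1)$. There are therefore two cases. If $u$ is linear in $\bar x$ or in $x$, then $g$ is a positive constant, and $W$ or $W^\Gamma$ is of the form $\phi\phi^*$. If $u$ is constant, then $W\succeq0$, and $\|W\|_2=\Tr W$ forces $W$ to have rank one.

Finally, for $\rho\in\mathcal B$ and a block-positive $W$ we have
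$$
\Tr(W\rho)=\Tr W-\Tr\big(W(I-\rho)\big)\geq\Tr W-\|W\|_2\geq0,
$$
so $\rho$ is separable. If $\rho$ is a boundary point, then both inequalities are equalities for some $W\neq0$. The first one gives $I-\rho=W/\|W\|_2$, and the second one gives the form of $W$.
\end{proof}

\section{Contact points of entangled type}
\label{Sec:3}

A vector $\phi=\sum\phi_{ij}e_i\otimes e_j$ is entangled if the matrix $(\phi_{ij})$ has rank at least two. For such a vector, the product vectors orthogonal to $\phi$ are plentiful enough to generate all nearby singular matrices.

\begin{theorem}
\label{Thm:3.1}
Let $\phi$ be an entangled unit vector. Then every positive semidefinite matrix sufficiently close to $I-\phi\phi^*$ is separable.
\end{theorem}

\begin{proof}
Set $\ell(x,y)=\langle\phi,x\otimes y\rangle$, and define $u(x)\in\C^n$ and $v(y)\in\C^m$ by
$$
\ell(x,y)=\langle u(x),y\rangle=\langle v(y),x\rangle.
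$$
Let $Z$ be the set of vectors $x\otimes y$ such that $\ell(x,y)=0$ and at least one of $u(x),v(y)$ is nonzero. The proof rests on the following lemma.

\begin{lemma}
\label{Lem:3.2}
Let $N$ be Hermitian, with $N\phi=0$, $\Tr N\leq0$, and $N[z]\geq0$ for all $z\in Z$. Then $N=0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem:3.2}]
Let $\sigma_1,\sigma_2$ be the partial traces of $\phi\phi^*$. For standard complex Gaussian vectors $x$ and $y$, Wick's formula gives
\begin{align*}
T_1&:=\E\big[xx^*\otimes\big(|u(x)|^2I-u(x)u(x)^*\big)\big]=I-\phi\phi^*+\sigma_1\otimes I-I\otimes\sigma_2,\\
T_2&:=\E\big[\big(|v(y)|^2I-v(y)v(y)^*\big)\otimes yy^*\big]=I-\phi\phi^*-\sigma_1\otimes I+I\otimes\sigma_2.
\end{align*}
Both integrands are sums of matrices $zz^*$ with $z\in Z$, so $\Tr(NT_1)$ and $\Tr(NT_2)$ are nonnegative. Their sum is $2\Tr N\leq0$, so both vanish. By continuity, $N[z]=0$ on $Z$.

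The holomorphic polynomial map
$$
z(\omega)=x\otimes\big(\ell(x,q)p-\ell(x,p)q\big),\qquad \omega=(x,p,q)\in\C^m\times\C^n\times\C^n,
$$
takes values in $Z\cup\{0\}$. Thus $\langle z(\omega),Nz(\omega)\rangle$ is the zero polynomial in $\omega$ and $\bar\omega$, which implies
\begin{equation}
\label{3.1}
\langle z(\omega'),Nz(\omega)\rangle=0\quad\text{for all}\quad\omega,\omega'.
\end{equation}
The image of $z$ contains every $x\otimes y$ with $\ell(x,y)=0$ and $u(x)\neq0$. As $\phi$ is entangled, the polynomial $\ell$ is irreducible, so these pairs are Zariski dense in $\{\ell=0\}$ and any bilinear form vanishing on them is a multiple of $\ell$. Hence the image of $z$ spans $\phi^\perp$. Together with $N\phi=0$, equation (\ref{3.1}) yields $N=0$.
\end{proof}

To prove the theorem, suppose that entangled matrices $\rho_k$ converge to $I-\phi\phi^*$. The matrices $\rho_k-\lambda_{\min}(\rho_k)I$ are also entangled and have the same limit. We may therefore assume that $\rho_k\phi_k=0$ for unit vectors $\phi_k\to\phi$. Proposition~\ref{Pro:2.2}, applied with $H=\phi_k^\perp$, gives matrices $N_k$, which we normalize by $\|N_k\|_2=1$. Along a subsequence they converge to a matrix $N\neq0$ with $N\phi=0$ and
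$$
\Tr N=\Tr\big(N(I-\phi\phi^*)\big)\leq0.
$$
Let $x\otimes y\in Z$, say with $u(x)\neq0$. Define $u_k(x)$ from $\phi_k$ in the same way, and let $y_k$ be the projection of $y$ onto $u_k(x)^\perp$. Then $x\otimes y_k\perp\phi_k$ and $y_k\to y$, so $N[x\otimes y]\geq0$. The case $v(y)\neq0$ is symmetric. This contradicts the lemma.
\end{proof}

\begin{corollary}
\label{Cor:3.3}
If $\rho\in\mathcal B$ is a limit of bound entangled matrices, then $\rho=I-zz^*$ for a unit product vector $z$.
\end{corollary}

\begin{proof}
By Theorem~\ref{Thm:2.4}, either $\rho$ or $\rho^\Gamma$ equals $I-\phi\phi^*$. Both are limits of bound entangled matrices, so $\phi$ is a product vector by Theorem~\ref{Thm:3.1}. The partial transpose of a projection onto a product vector is again such a projection.
\end{proof}

\section{Contact points of product type}
\label{Sec:4}

\subsection{A normal form and two separability theorems}

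All contact points of product type are equivalent under local unitaries $U\otimes V$ to
$$
\Pi=I-ee^*,\qquad e=e_0\otimes e_0.
$$
Here $\Pi$ and $\Pi^\Gamma$ are both singular. We say that $\rho$ is in \emph{normal form} if
\begin{equation}
\label{4.1}
\rho_{0j,00}=\rho_{i0,00}=0\quad\text{for all}\quad i,j\geq1.
\end{equation}
This holds whenever $e$ minimizes $\rho[z]$ over unit product vectors $z$, because $e_0$ is then an eigenvector of both $(\rho_{0j,0l})_{j,l}$ and $(\rho_{i0,k0})_{i,k}$. Consequently, a sequence converging to a contact point of product type can be transformed by local unitaries into a sequence in normal form converging to $\Pi$. We write
$$
a(\rho)=\rho_{00,00},\qquad h(\rho)=(\rho_{ij,00})_{i,j\geq1},\qquad g(\rho)=(\rho_{0j,i0})_{i,j\geq1},
$$
and denote by $|h|$ and $|g|$ the Euclidean norms. The partial transpose preserves (\ref{4.1}) and $a$, and exchanges $|h|$ and $|g|$. Near $\Pi$, the condition $\rho^\Gamma\succeq0$ reads $|g|^2\leq a$ to leading order. We show that any fixed margin in this inequality implies separability.

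\begin{theorem}[Separability with a margin]
\label{Thm:4.1}
For every $\theta\in(0,1)$ there is a neighborhood of $\Pi$ in which every $\rho\succeq0$ in normal form with $|g(\rho)|^2\leq\theta^2a(\rho)$ is separable.
\end{theorem}

\begin{proof}
Suppose that $\rho_k\to\Pi$ is a sequence of entangled matrices that satisfy the hypotheses. After adding small multiples of $ee^*$, we may assume that $\ve_k:=\sqrt{a(\rho_k)}>0$. Decompose $e^\perp=H_1\oplus H_2\oplus H_3$, where the three spaces are spanned by the vectors $e_i\otimes e_0$, $e_0\otimes e_j$ and $e_i\otimes e_j$ respectively, with $i,j\geq1$.

\medskip
\noindent\textbf{Reduction to singular matrices.}
Let $f=e_1\otimes e_1$. The real numbers $s$ for which $\rho_k+s(ef^*+fe^*)\succeq0$ form a compact interval that contains $0$. Its length is $O(\ve_k)$, as the principal minor on $\{e,f\}$ shows. At both endpoints the matrix is singular, and by convexity it is entangled at one of them. This modification changes neither (\ref{4.1}) nor $a$ nor $g$, so we may assume that $\rho_k$ is singular.

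Let $Q_k$ be the compression of $\rho_k$ to $e^\perp$, so that $Q_k\to I$. By (\ref{4.1}) we have $\rho_ke=\ve_k^2e+h_k$, where $h_k=h(\rho_k)\in H_3$. The kernel of $\rho_k$ is thus spanned by $e-v_k$, where
$$
v_k=Q_k^{-1}h_k,\qquad \ve_k^2=\langle h_k,v_k\rangle=(1+o(1))|h_k|^2.
$$
Passing to a subsequence, we obtain $v_k/\ve_k\to c$ for a unit vector $c\in H_3$.

\medskip
\noindent\textbf{The rescaled separating forms.}
Apply Proposition~\ref{Pro:2.2} with $\phi=e-v_k$ and $H=e^\perp$. In the resulting matrix $N_k$, denote by $K_k/\ve_k$ the block that maps $H_2$ to $H_1$. Let $M_k$ be $N_k$ with this block and its adjoint deleted. Writing $x=x_0e_0+x'$ and $y=y_0e_0+y'$, we have
\begin{equation}
\label{4.2}
N_k[x\otimes y]=M_k[x\otimes y]+\frac2{\ve_k}\re\big(x_0\bar y_0\,x'^*K_ky'\big).
\end{equation}
Normalize by $\|M_k\|_2+\|K_k\|_2=1$, and pass to a subsequence with $M_k\to M$ and $K_k\to K$. Since
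$$
0>\Tr(N_k\rho_k)\geq\Tr(M_k\rho_k)-\frac2{\ve_k}\|K_k\|_2\,|g(\rho_k)|,
$$
the limits satisfy
\begin{equation}
\label{4.3}
\Tr M\leq2\theta\|K\|_2,\qquad \|M\|_2+\|K\|_2=1.
\end{equation}

\medskip
\noindent\textbf{The limit of the soft pairs.}
Fix $x',y'$ and $\xi\in\C\setminus\{0\}$, and set $\gamma=\langle c,x'\otimes y'\rangle$. With $x_0=\xi$, the condition $x\otimes y\perp e-v_k$ reads
$$
y_0\big(\xi-\langle v_k,x'\otimes e_0\rangle\big)=\langle v_k,x\otimes y'\rangle.
$$
For large $k$ it has a solution $y_0$, and $y_0/\ve_k\to\gamma/\xi$. Passing to the limit in (\ref{4.2}) we get
\begin{equation}
\label{4.4}
M[(\xi e_0+x')\otimes y']+2\re\big((\xi/\bar\xi)\,\bar\gamma\,x'^*Ky'\big)\geq0.
\end{equation}
Taking instead $y_0=\xi$ and solving for $x_0$, we get
\begin{equation}
\label{4.5}
M[x'\otimes(\xi e_0+y')]+2\re\big((\bar\xi/\xi)\,\gamma\,x'^*Ky'\big)\geq0.
\end{equation}
Let $M_{rs}$ be the blocks of $M$ with respect to $H_1,H_2,H_3$; by construction $M_{12}=0$. Setting $x'=0$ in (\ref{4.4}) and $y'=0$ in (\ref{4.5}) gives $M_{22}\succeq0$ and $M_{11}\succeq0$. Letting $\xi\to0$ along a suitable ray in (\ref{4.4}) gives
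$$
M_{33}[x'\otimes y']\geq2|\gamma|\,|x'^*Ky'|,
$$
so $\Tr M_{33}\geq2\|K\|_2$ by Proposition~\ref{Pro:2.3}. As $\theta<1$, comparison with (\ref{4.3}) shows that $K=0$ and that the three diagonal blocks have trace zero. Therefore $M_{11}=M_{22}=0$, and the block-positive matrix $M_{33}$ vanishes as well, since every unit product vector belongs to an orthonormal product basis. The left-hand sides of (\ref{4.4}) and (\ref{4.5}) are now odd in $\xi$. Being nonnegative, they vanish, which means that $M_{23}=M_{13}=0$. Thus $M=0$ and $K=0$, contrary to (\ref{4.3}).
\end{proof}

Applying the theorem to both $\rho$ and $\rho^\Gamma$, we see that bound entanglement near $\Pi$ requires the two positivity conditions to be nearly saturated at once.

\begin{lemma}
\label{Lem:4.2}
Let $\rho_k\to\Pi$ be bound entangled and in normal form, and let $a_k=a(\rho_k)$. Then $a_k>0$ for large $k$, and
$$
|g(\rho_k)|^2\sim|h(\rho_k)|^2\sim a_k,\qquad \lambda_{\min}(\rho_k)=o(a_k).
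$$
\end{lemma}

\begin{proof}
Positivity of $\rho_k$ and $\rho_k^\Gamma$ shows that $|h(\rho_k)|^2$ and $|g(\rho_k)|^2$ are at most $(1+o(1))a_k$. By Theorem~\ref{Thm:4.1}, for every $\theta<1$ both quantities exceed $\theta^2a_k$ when $k$ is large. This proves the first two assertions. With $h_k=h(\rho_k)$ we have $|e-h_k|\geq1$, hence
$$
\lambda_{\min}(\rho_k)\leq\rho_k[e-h_k]=a_k-2|h_k|^2+(1+o(1))|h_k|^2=o(a_k).\qedhere
$$
\end{proof}

\begin{theorem}[Separability from spectrum near the ball]
\label{Thm:4.3}
For all $m,n\geq2$ there is $r=r(m,n)>1$ such that every absolutely PPT matrix with $\|\rho-I\|_2\leq r$ is absolutely separable.
\end{theorem}

\begin{proof}
Otherwise there are entangled absolutely PPT matrices $\rho_k$ converging to a point of $\mathcal B$. By Corollary~\ref{Cor:3.3} we may assume that they are in normal form and converge to $\Pi$. Let $\lambda_1\geq\dots\geq\lambda_D$ be the eigenvalues of $\rho_k$. Then $\lambda_1,\dots,\lambda_{D-1}\to1$, and $\lambda_D=o(a_k)$ by Lemma~\ref{Lem:4.2}.

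We use one of Hildebrand's necessary conditions \cite{Hildebrand}. Conjugate $\rho_k$ so that the eigenvectors of $\lambda_D$, $\lambda_{D-2}$, $\lambda_{D-1}$, $\lambda_1$ become $e_0\otimes e_0$, $e_1\otimes e_1$ and $(e_0\otimes e_1\pm e_1\otimes e_0)/\sqrt2$. The principal minor of the partial transpose on the first two vectors gives
$$
\lambda_1-\lambda_{D-1}\leq2\sqrt{\lambda_{D-2}\lambda_D}=o(\sqrt{a_k}).
$$
If $\phi_k$ is a unit eigenvector of $\rho_k$ for $\lambda_D$, it follows that
$$
\rho_k=\lambda_{D-1}(I-\phi_k\phi_k^*)+o(\sqrt{a_k}).
$$
Moreover, $a_k=\rho_k[e]\geq\lambda_{D-1}(1-|\langle e,\phi_k\rangle|^2)$, so the component of $\phi_k$ in $e^\perp$ is $O(\sqrt{a_k})$. Hence $|g(\rho_k)|=O(a_k)+o(\sqrt{a_k})=o(\sqrt{a_k})$, which contradicts Lemma~\ref{Lem:4.2}.
\end{proof}

\subsection{A family of bound entangled states}

Lemma~\ref{Lem:4.2} leaves room for bound entanglement only where $\rho$ and $\rho^\Gamma$ are both nearly singular. In the family below both are singular, and their kernels lie in $\operatorname{span}(e_0,e_1)\otimes\C^n$, so that the resultant criterion applies.

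\begin{theorem}[Bound entanglement at the ball]
\label{Thm:4.4}
Let $m,n\geq3$ and $0<\ve\leq\frac12$. Let $\rho_\ve$ be the real symmetric matrix that agrees with the identity except for the entries
\begin{equation}
\label{4.6}
\rho_{00,00}=\rho_{00,21}=\ve^2,\qquad \rho_{00,11}=\rho_{11,21}=\rho_{02,10}=\ve,
\end{equation}
and their transposes. Then $\rho_\ve$ is bound entangled, $\rho_\ve\to\Pi$ as $\ve\to0$, and
\begin{equation}
\label{4.7}
\|\rho_\ve-I\|_2^2=(1+\ve^2)(1+3\ve^2).
\end{equation}
Moreover, for $0<t\leq\ve^4/8$, the matrix $\rho_\ve+tI$ is an interior point of the set of bound entangled matrices.
\end{theorem}

\begin{proof}
\noindent\textbf{Positivity.}
The matrix $\rho_\ve$ is the direct sum of an identity matrix and the blocks
$$
\begin{bmatrix}\ve^2&\ve&\ve^2\\ \ve&1&\ve\\ \ve^2&\ve&1\end{bmatrix}\ \text{on }\{00,11,21\},\qquad
\begin{bmatrix}1&\ve\\ \ve&1\end{bmatrix}\ \text{on }\{02,10\}.
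$$
The first block equals $ww^T+\operatorname{diag}(0,0,1-\ve^2)$ with $w=(\ve,1,\ve)^T$, so $\rho_\ve\succeq0$. Similarly, $\rho_\ve^\Gamma$ is the direct sum of an identity matrix and the blocks
$$
\begin{bmatrix}\ve^2&\ve\\ \ve&1\end{bmatrix}\ \text{on }\{00,12\},\quad
\begin{bmatrix}1&\ve&\ve^2\\ \ve&1&0\\ \ve^2&0&1\end{bmatrix}\ \text{on }\{01,10,20\},\quad
\begin{bmatrix}1&\ve\\ \ve&1\end{bmatrix}\ \text{on }\{11,21\}.
$$
These are positive semidefinite because $\ve^2+\ve^4\leq1$. Thus $\rho_\ve$ is PPT.

\medskip
\noindent\textbf{Entanglement.}
Take $\ell=x_0y_0-\ve x_1y_1$ and $\ell'=x_0\bar y_0-\ve x_1\bar y_2$. From (\ref{4.6}),
\begin{align*}
L_{\rho_\ve}(|\ell|^2)&=\rho_{00,00}-2\ve\rho_{00,11}+\ve^2\rho_{11,11}=0,\\
L_{\rho_\ve}(|\ell'|^2)&=\rho_{00,00}-2\ve\rho_{02,10}+\ve^2\rho_{12,12}=0.
\end{align*}
The resultant is $R(y)=\ve(y_1\bar y_0-y_0\bar y_2)$, and
$$
L_{\rho_\ve}\big(x_0\bar x_2\overline{R(y)}\big)=\ve(\rho_{00,21}-\rho_{02,20})=\ve^3\neq0.
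$$
By Proposition~\ref{Pro:2.1}, $\rho_\ve$ is entangled.

\medskip
\noindent\textbf{The distance.}
The convergence to $\Pi$ is clear. Summing the squares of the entries of $\rho_\ve-I$ gives $(1-\ve^2)^2+6\ve^2+2\ve^4$, which is (\ref{4.7}).

\medskip
\noindent\textbf{Stability.}
Put $p_\pm=\frac\ve2\big(x_1\pm\frac\ve2x_2\big)$, and define the Hermitian matrix $W$ by
$$
W[x\otimes y]=|x_0y_0|^2-2\re\big(\bar x_0\bar y_0\,p_+y_1+\bar x_0y_0\,p_-\bar y_2\big)+\big(|p_+|^2+|p_-|^2\big)\big(|y_1|^2+|y_2|^2\big).
$$
Up to a linear change of variables, this is the form of the positive map of Miller and Olkiewicz \cite{MO}. It is nonnegative, since by the Cauchy--Schwarz inequality it is at least $\big(|x_0y_0|-|p_+y_1|-|p_-y_2|\big)^2$. Using $|p_+|^2+|p_-|^2=\frac{\ve^2}2|x_1|^2+\frac{\ve^4}8|x_2|^2$, we compute
$$
\Tr(W\rho_\ve)=\ve^2-\Big(\ve^2+\frac{\ve^4}2\Big)-\ve^2+\Big(\ve^2+\frac{\ve^4}4\Big)=-\frac{\ve^4}4,\qquad \Tr W=1+\ve^2+\frac{\ve^4}4<2.
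$$
Hence, for $0<t\leq\ve^4/8$, the matrix $\rho=\rho_\ve+tI$ satisfies the open conditions $\rho\succ0$, $\rho^\Gamma\succ0$ and $\Tr(W\rho)<0$.
\end{proof}

\begin{corollary}
\label{Cor:4.5}
Let $m,n\geq3$. The following statements hold.
\begin{enumerate}
\item[(i)] The infimum of the purity of bound entangled states is $1/(D-1)$, and it is not attained. Equivalently, their Frobenius distance from $I/D$ is $1/\sqrt{D(D-1)}$.
\item[(ii)] The closure of the set of bound entangled matrices meets $\mathcal B$ exactly in the matrices $I-zz^*$, where $z$ is a unit product vector.
\item[(iii)] For $\alpha\in[2,\infty]$, the supremum of the R\'enyi $\alpha$-entropy of bound entangled states is $\log(D-1)$.
\item[(iv)] Let $m=n$ and $1\leq p\leq\infty$. The bound entangled matrices and the entangled matrices have the same distance from $I$ in the norm $\|\cdot\|_p$ if and only if $p\leq2$.
\end{enumerate}
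\end{corollary}

\begin{proof}
Every entangled state has purity above $1/(D-1)$, by Theorem~\ref{Thm:2.4} and (\ref{1.4}). The bound entangled states $\rho_\ve/\Tr\rho_\ve$ converge to $\Pi/(D-1)$, whose purity is $1/(D-1)$. Since $\|\rho-I/D\|_2^2=\Tr\rho^2-1/D$ for states, this proves (i). Part (ii) follows from Corollary~\ref{Cor:3.3}, Theorem~\ref{Thm:4.4} and invariance under local unitaries. For (iii), note that the R\'enyi entropy is nonincreasing in $\alpha$, equals $-\log\Tr\rho^2$ at $\alpha=2$, and equals $\log(D-1)$ at $\Pi/(D-1)$ for every $\alpha$.

For $p\leq2$ we have $\|\cdot\|_p\geq\|\cdot\|_2$ and $\|\Pi-I\|_p=1$, so both distances in (iv) equal $1$. For $p>2$, set $r_p=D^{1/p-1/2}<1$. By H\"older's inequality, the closed $p$-ball of radius $r_p$ about $I$ lies in $\mathcal B$. It contains no matrix $I-zz^*$, so by (ii) and compactness the distance to the bound entangled matrices exceeds $r_p$. On the other hand, if $F$ is the swap operator, then $\|F/n\|_p=r_p$, and for $t$ slightly above $1$ the matrix $I-tF/n$ is positive definite but not PPT. Thus the distance to the entangled matrices is $r_p$, as found in \cite{GB}.
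\end{proof}

\begin{remark}
The construction uses three coordinates in each factor. For $m=2$ and $n\geq4$, Corollary~\ref{Cor:3.3} and Lemma~\ref{Lem:4.2} restrict the way in which bound entangled matrices could approach $\mathcal B$, but they do not decide whether this happens.
\end{remark}

\end{document}
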